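\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Roman{mthm}}
\newtheorem{mcor}{Corollary}
\renewcommand{\themcor}{\Roman{mcor}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sT}{\mathcal T}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
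\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Subgroups of \'etale fundamental groups]{Every countably based profinite group embeds in the fundamental group of a smooth projective surface in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \'etale fundamental group of a smooth projective variety over an algebraically closed field is topologically finitely generated, so its closed subgroups are countably based. We prove that in every positive characteristic this is the only restriction on them: there is one smooth projective surface whose fundamental group contains all countably based profinite groups. Along the way we prove a Lefschetz theorem for desingularized surface sections of a normal projective variety, which needs no resolution of the ambient variety.
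\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a smooth projective variety over an algebraically closed field $k$. Serre's problem asks which groups can be the fundamental group of such an $X$. Serre showed in \cite{Se} that every finite group occurs, and the corresponding question for finite group schemes has recently been taken up by Bassan \cite{Ba}. For infinite groups there are many restrictions. Grothendieck proved that the \'etale fundamental group $\pi_1(X)$ is topologically finitely generated \cite[X, 2.9]{SGA1}. Esnault, Shusterman and Srinivas \cite{ESS} proved that it is finitely presented, and this has been extended to proper schemes and stacks in \cite{LSS} and \cite{CM}. The theory of the Albanese variety gives further constraints: already $\widehat\Z$ does not occur.

It is therefore natural to ask instead for the \emph{subgroups} of fundamental groups, in the spirit of Higman's description of the subgroups of finitely presented groups \cite{Hi}. Over $\mathbb C$ this is the long-standing question whether every finitely presented group embeds in a K\"ahler group. For the \'etale fundamental group there is one evident necessary condition: a closed subgroup of $\pi_1(X)$ is countably based. Finite generation imposes nothing more. Indeed Lubotzky \cite{Lu} found a finitely generated group whose profinite completion contains all countably based profinite groups, and Kassabov and Nikolov \cite{KN} realized large products of finite simple groups as profinite completions of finitely generated groups.

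The difficulty is to find such groups in geometry. Large quotients of $\pi_1(X)$ are easy to obtain, but to produce a subgroup one must prove that relations hold in \emph{all} covers of $X$. In characteristic $p$ the fundamental group is almost never known, and it need not come from characteristic zero \cite{ESSt}. We have not found in the literature even an example for which $\pi_1(X)$ contains every finite group.

In this paper we solve the subgroup problem in positive characteristic. From now on $k$ is algebraically closed of characteristic $p>0$; the case $k=\overline\F_p$ is allowed.

\begin{mthm}\label{thmI}
There are a smooth projective surface $X$ over $k$, a power $q$ of $p$ and an integer $d_0$ such that the profinite group
\[
\prod_{d\geq d_0}\SL_{65d}(\F_q)
\]
is a retract of $\pi_1(X)$. In particular every countably based profinite group is isomorphic to a closed subgroup of $\pi_1(X)$.
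\end{mthm}

We pull back Lang isogenies along a product of elementary matrices, a device used by Nori \cite{No} to construct covers of the affine line. Our matrices have coefficients in the finite quotients of the group algebra of a free group. On a suitable toric compactification, and away from codimension three, one finite cover $Z$ absorbs the ramification of all these torsors at once. The same principle gives the infinite unramified towers of curves in \cite{FKV}. Certain boundary divisors then force the Steinberg relations to hold in all the covers of the regular locus of $Z$. The use of elementary matrices over noncommutative rings to reach infinite products of finite linear groups comes from \cite{KN}.

The variety $Z$ is a wild cover of large dimension, and we do not know how to resolve its singularities. The next result replaces a resolution.

\begin{mthm}\label{thmII}
Let $Z$ be a normal projective variety over $k$ of dimension at least $3$, let $B\subseteq Z$ be a closed subset of codimension at least $3$ and let $U\subseteq Z^\reg$ be a dense open subset. Then there are a smooth projective surface $X$ and a map $f\colon X\to Z\setminus B$, whose image meets $U$, with the following property. If $X^\circ=f^{-1}(Z^\reg)$, the natural map $\pi_1(X^\circ)\to\pi_1(X)$ is a composition of surjections
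\[
\pi_1(X^\circ)\xrightarrow{\ f_*\ }\pi_1(Z^\reg)\longrightarrow\pi_1(X).
\]
\end{mthm}

Theorem \ref{thmI} gives the classification we were looking for.

\begin{mcor}\label{corI}
A profinite group is a closed subgroup of the fundamental group of a smooth projective $k$-variety if and only if it is countably based. A countable group is an abstract subgroup of such a fundamental group if and only if it is residually finite.
\end{mcor}

For example, the group $\pi_1(X)$ of Theorem \ref{thmI} contains the absolute Galois group of $\Q$, all the groups $\GL_m(\widehat\Z)$, and the fundamental group of every connected proper scheme over an algebraically closed field of any characteristic. The phenomenon appears above every variety of dimension at least two.

\begin{mcor}\label{corII}
Let $Y$ be a smooth projective $k$-variety of dimension at least $2$. There is a surjective and generically finite map $Y'\to Y$ from a smooth projective variety such that $\pi_1(Y')$ contains every countably based profinite group.
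\end{mcor}

Our construction depends on the Frobenius map and says nothing about characteristic zero.

Section \ref{prelim} states the classical results that we need. In Section \ref{torsors} we construct the torsors and the cover $Z$. In Section \ref{relations} we establish the Steinberg relations and deduce Theorem \ref{thmI} and its corollaries from Theorem \ref{thmII}, which is proved in Section \ref{sections}. The appendix contains a computation with commutators.

\section*{Notation}
Varieties and surfaces are integral. The regular and singular loci of $Z$ are $Z^\reg$ and $Z^\sing$. We write $\pi_1$ for the \'etale fundamental group and omit base points when they play no role. A profinite group is \emph{countably based} if it has countably many open subgroups, or equivalently if it is a closed subgroup of a countable product of finite groups.

A \emph{strictly local field} is the fraction field $K$ of a strictly Henselian discrete valuation ring $\sO_K$ containing $k$. Its valuation, extended to a separable closure $K^s$, is denoted by $v$.

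We set $[x,y]=xyx^{-1}y^{-1}$ and denote the matrix units by $E_{st}$.

\section{Preliminaries}\label{prelim}

\begin{defn}
Let $G$ be a smooth connected affine group over $\F_q\subseteq k$, with Frobenius endomorphism $\sigma$. By Lang's theorem \cite{La} the map $G\to G$, $g\mapsto g^{-1}\sigma(g)$, is a torsor under $G(\F_q)$, acting on the left. Given a $k$-scheme $V$ and $\phi\in G(V)$, the \emph{Lang torsor} of $\phi$ is the pullback
\[
P(\phi)=\{g\in G\mid \sigma(g)=g\phi\}\longrightarrow V.
\]
\end{defn}

\begin{rmk}\label{functoriality}
If $V$ is connected and $\phi(o)=1$ for some $o\in V(k)$, then $P(\phi)$ is pointed by $g=1$ and defines a homomorphism $\pi_1(V,o)\to G(\F_q)$. This homomorphism is functorial in $(V,o)$ and in $G$. It is surjective when $\phi\colon V\to G_k$ is an isomorphism.
\end{rmk}

\begin{rmk}\label{purity}
Two facts on finite \'etale covers will be used repeatedly. On a normal scheme, an isomorphism between two covers over a dense open subset extends everywhere. On a regular scheme, a cover of a dense open subset which is unramified at all points of codimension one extends to the whole scheme (\emph{purity}, \cite[X, 3.1]{SGA1}).
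\end{rmk}

\begin{thm}[Grothendieck]\label{grothendieck}
Let $H\subseteq\PP^r_k$ be a plane, with $r\geq3$.
\begin{enumerate}
\item \cite[XIII, 2.1--2.3]{SGA2} If $V\to\PP^r$ is a finite surjective map from a variety, the preimage of $H$ is connected and stays connected after removing finitely many closed points.
\item \cite[IV, 1.5]{Ha} Every vector bundle on the formal completion of $\PP^r$ along $H$ is the completion of a vector bundle on an open neighbourhood of $H$. Morphisms between such completions extend uniquely to a smaller neighbourhood.
\end{enumerate}
\end{thm}

\begin{defn}
Let $R$ be an associative ring and $S$ be a finite set with at least $5$ elements. The \emph{Steinberg group} $\St_S(R)$ has generators $x_{st}(r)$, for $s\neq t$ in $S$ and $r\in R$, subject to the \emph{Steinberg relations}
\begin{align*}
x_{st}(r)x_{st}(r')&=x_{st}(r+r'),\\
[x_{st}(r),x_{s't'}(r')]&=1&&\text{if }t\neq s'\text{ and }t'\neq s,\\
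[x_{st}(r),x_{tt'}(r')]&=x_{st'}(rr')&&\text{if }s\neq t'.
\end{align*}
\end{defn}

\begin{thm}\label{K2}
For all $d\geq1$ the rule $x_{st}(r)\mapsto1+rE_{st}$ defines an isomorphism $\St_S(\Mat_d(\F_q))\simeq\SL_{|S|d}(\F_q)$.
\end{thm}
Indeed, by stability for rings of stable rank one \cite{vdK}, the kernel is $K_2(\Mat_d(\F_q))=K_2(\F_q)$, which vanishes by a theorem of Steinberg (see \cite[\S 9]{Mi}).

\section{Torsors made unramified by a single cover}\label{torsors}

Let $\Delta$ be the graph formed by two cycles of length $7$ with one common vertex. Its universal cover is a tree $\widetilde\Delta$, and the group $\Lambda$ of deck transformations is free of rank two. Set
\[
S=\{\text{vertices of }\Delta\}\times\{1,\dots,5\},\qquad
\widetilde S=\{\text{vertices of }\widetilde\Delta\}\times\{1,\dots,5\}.
\]
Thus $S=\Lambda\backslash\widetilde S$ has $65$ elements. The \emph{distance} between two elements of $S$, or of $\widetilde S$, is the distance between the underlying vertices. We fix a lift $\tilde s\in\widetilde S$ of each $s\in S$.

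A \emph{letter} is an ordered pair $(s,t)$ of distinct elements of $S$ at distance at most $1$. We number the letters $(s_1,t_1),\dots,(s_n,t_n)$ in any order and identify them with their numbers. Let $\lambda_i\in\Lambda$ be the unique element such that $\tilde s_i$ and $\lambda_i\tilde t_i$ are at distance at most $1$.

Fix a power $q$ of $p$ with $q>4^{n+1}$ and let $R=\F_q[\Lambda]$. For a set $I$ of letters and $a=(a_1,\dots,a_n)$ consider the following products of $S\times S$ matrices, taken in increasing order:
\[
\phi_I(a)=\prod_{i\in I}(1+a_i\lambda_iE_{s_it_i}),\qquad
\phi^0_I(a)=\prod_{i\in I}(1+a_iE_{s_it_i}).
\]
We drop $I$ when it is the set of all letters.

For a finite quotient ring $A$ of $R$ let $G_A$ be the group of units of $\Mat_S(A)$, regarded as a connected algebraic group over $\F_q$. Then $\phi$ defines a map $\A^n\to G_A$ with $\phi(0)=1$. We denote its Lang torsor by $P_A$ and the resulting homomorphism by
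\[
\rho_A\colon\pi_1(\A^n,0)\longrightarrow\GL_S(A).
\]
For the augmentation $R\to\F_q$ we obtain the torsor $P_0=P(\phi^0)$.

\begin{lem}\label{gauge}
If $|I|\leq6$ there is a diagonal matrix $\gamma$ with diagonal entries in $\Lambda$ such that $\phi_I=\gamma^{-1}\phi^0_I\gamma$.
\end{lem}
\begin{proof}
The letters of $I$ involve at most $6$ edges of $\Delta$. Together with all the vertices these edges form a forest, which can be lifted to $\widetilde\Delta$. This gives lifts $\gamma_s\tilde s$ of the elements $s\in S$ such that $\gamma_{s_i}\tilde s_i$ and $\gamma_{t_i}\tilde t_i$ are at distance at most $1$ for $i\in I$. Hence $\lambda_i=\gamma_{s_i}^{-1}\gamma_{t_i}$, and we take $\gamma=\mathrm{diag}(\gamma_s)$.
\end{proof}

We now show that letters whose coefficients vanish to high enough order do not affect a Lang torsor. It is essential that the order needed at a letter $j$ is very small when the poles occur after $j$.

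\begin{defn}
Put $c_{ij}=2/(q-1)$ if $i>j$, and $c_{ij}=2+2/(q-1)$ if $i<j$. A vector $w\in\RR^n$ is \emph{adapted} to a set of letters $I$ if
\[
w_j>\sum_{i\in I}c_{ij}\max(0,-w_i)\qquad\text{for all }j\notin I.
\]
\end{defn}

\begin{rmk}\label{convex}
Let $w$ be adapted to $I$. Then so are its positive multiples and its sums with vectors of $\RR^n_{\geq0}$. If $w'$ is adapted to $I'$ then $w+w'$ is adapted to $I\cup I'$. This follows from the subadditivity of $x\mapsto\max(0,-x)$, since $w_i>0$ for $i\notin I$ and $w'_i>0$ for $i\notin I'$.
\end{rmk}

\begin{lem}\label{perturbation}
Let $K$ be a strictly local field and let $a\in(K^\times)^n$ be such that $v(a)=(v(a_i))_i$ is adapted to $I$. Then for every finite quotient $A$ of $R$ the Lang torsors of $\phi(a)$ and $\phi_I(a)\in G_A(K)$ are isomorphic.
\end{lem}
\begin{proof}
For $x\in\Mat_S(A)\otimes_{\F_q}K^s$ let $v(x)$ be the least valuation of the coordinates of $x$ in an $\F_q$-basis of $\Mat_S(A)$. We have $v(xy)\geq v(x)+v(y)$ and $v(\sigma x)=qv(x)$. Put $m_i=\max(0,-v(a_i))$ and $M=\sum_{i\in I}m_i$. We omit $a$ from the notation.

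Let $g\in G_A(K^s)$ satisfy $\sigma(g)=g\phi_I$. Then $qv(g)\geq v(g)-M$, that is $v(g)\geq-M/(q-1)$. The equation $\sigma(g^{-1})=\phi_I^{-1}g^{-1}$ gives the same bound for $v(g^{-1})$. For $j\notin I$ set $g_j=g\,\phi_{\{i\in I\mid i<j\}}$. Moving the factors indexed by $I$ to the right, we find
\[
\psi:=g\,\phi\,\sigma(g)^{-1}=\prod_{j\notin I}\bigl(1+a_j\,g_j\lambda_jE_{s_jt_j}g_j^{-1}\bigr).
\]
Moreover
\[
v(g_j)+v(g_j^{-1})\geq-\frac{2M}{q-1}-2\sum_{i\in I,\ i<j}m_i=-\sum_{i\in I}c_{ij}m_i>-v(a_j).
\]
Therefore $v(\psi-1)>0$. The Lang map is \'etale, so by Hensel's lemma there is a unique $h\in G_A(K^s)$ with $\sigma(h)=h\psi$ and $v(h-1)>0$. Then $\sigma(hg)=hg\phi$. By the uniqueness of $h$, the map $g\mapsto hg$ commutes with the Galois action and with left multiplication by $G_A(\F_q)$. It is thus an isomorphism of torsors.
\end{proof}

\begin{prop}\label{one cover}
Let $K$ be a strictly local field and $a\in(K^\times)^n$. Assume that $v(a)$ lies in $\RR^n_{\geq0}$ or is adapted to a set $I$ of at most $6$ letters. If $a^*P_0$ is trivial then $a^*P_A$ is trivial for all $A$.
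\end{prop}
\begin{proof}
In the first case $a^*P_A$ extends to $\sO_K$, so it is trivial. In the second case Lemma \ref{perturbation}, applied to the augmentation, gives $g\in\GL_S(K)$ with $\sigma(g)=g\phi_I^0(a)$. With $\gamma$ as in Lemma \ref{gauge}, the element $\gamma^{-1}g\gamma\in G_A(K)$ is a $K$-point of the Lang torsor of $\phi_I(a)$. We conclude by applying Lemma \ref{perturbation} to $A$.
\end{proof}

The boundary divisors of our compactification will correspond to the Steinberg relations among the letters.

\begin{defn}
A \emph{cell} is a set $C$ of letters of one of the following three kinds. To each cell we attach a vector $w^C\in\Z^n$.
\begin{enumerate}
\item $C=\{i\}$. We put $w^C_i=-(q-1)$, $w^C_j=3$ for $j<i$ and $w^C_j=2q+1$ for $j>i$.
\item $C$ consists of two different letters $(s,t)$, $(s',t')$ with $t\neq s'$ and $t'\neq s$. The coordinates of $w^C$ are $-1$ on $C$ and $16$ outside $C$.
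\item $C$ consists of three letters $(s,t)$, $(t,t')$, $(s,t')$. The coordinates of $w^C$ are $-1,-1,-3$ at these letters respectively, and $16$ outside $C$.
\end{enumerate}
\end{defn}
The vector $w^C$ is adapted to $C$. In the first case this is a direct check, and in the other two it follows from $c_{ij}\leq3$.

\begin{lem}\label{toric}
There is a normal projective toric variety $\sT$ with torus $\Gm^n$ whose rays are exactly those spanned by the standard basis vectors $e_1,\dots,e_n$ and by the vectors $w^C$.
\end{lem}
\begin{proof}
The $j$-th coordinate of $\sum_i4^iw^{\{i\}}$ is
\[
-(q-1)4^j+3\sum_{i>j}4^i+(2q+1)\sum_{i<j}4^i\ <\ 4^{n+1}-\frac{4^j(q-4)}3\ <\ 0,
\]
because $q>4^{n+1}$. So the given rays generate $\RR^n$ as a convex cone. The points of Euclidean length one on these rays are the vertices of a polytope containing $0$ in its interior. This remains true after moving them slightly along the rays to rational points. The cones over the faces of the resulting polytope form a projective fan.
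\end{proof}

\begin{defn}
Let $P_0^\circ$ be the connected component of $P_0$ through its base point. It is a Galois cover of $\A^n$. We denote by $Z$ the normalization of $\sT$ in the function field of $P_0^\circ$. We denote by $U\subseteq Z$ the preimage of $\Gm^n$, which is open in $P_0^\circ$, and by $B\subseteq Z$ the preimage of the union of the torus orbits of codimension at least $3$.
\end{defn}

\begin{prop}\label{extension}
Let $V$ be a smooth variety and $f\colon V\to Z\setminus B$ be a map whose image meets $U$. Then for all $A$ the pullback of $P_A$ to $f^{-1}(U)$ extends to a finite \'etale torsor over $V$.
\end{prop}
\begin{proof}
Let $\sO_K$ be the strict Henselization of $V$ at a point of codimension one and let $a\in\Gm^n(K)$ be the induced point. By purity it suffices to prove that $a^*P_A$ is trivial. The point $a$ lifts to $U$, so $a^*P_0$ is trivial. The closed point of $\Spec\sO_K$ maps to an orbit of $\sT$ of codimension at most $2$. Hence $v(a)$ lies in a cone of the fan which is spanned by at most two rays. By Remark \ref{convex}, either $v(a)\in\RR_{\geq0}^n$ or $v(a)$ is adapted to a union of at most two cells. Thus Proposition \ref{one cover} applies.
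\end{proof}

\section{Steinberg relations in fundamental groups}\label{relations}

We keep the notation of the previous section. Call a connected Galois \'etale cover $Q\to\A^n$ \emph{admissible} if it dominates $P_0^\circ$ and the normalization of $Z$ in the function field of $Q$ is \'etale over $Z^\reg$. Let $\Pi$ be the quotient of $\pi_1(\A^n,0)$ defined by the admissible covers, and let $\Pi_0\subseteq\Pi$ be the open subgroup corresponding to $P_0^\circ$.

\begin{rmk}\label{Pi0}
We have $\Pi_0\simeq\pi_1(Z^\reg)$. Indeed $Z\to\sT$ is Galois, so the Galois closure over $k(\sT)$ of a connected \'etale cover of $Z^\reg$ is again \'etale over $Z^\reg$. Since the $e_i$ span rays of the fan, this closure is unramified over $\A^n$ in codimension one. It is therefore admissible by purity.

By Proposition \ref{extension}, applied to $V=Z^\reg\setminus B$, and by purity, all the homomorphisms $\rho_A$ factor through $\Pi$.
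\end{rmk}

Let $C$ be a cell and $\A^C\subseteq\A^n$ be the corresponding coordinate subspace. The map $\phi^0_C$ is an isomorphism from $\A^C$ onto a unipotent subgroup $N_C\subseteq\GL_S$, which is a vector group or a Heisenberg group. The Lang map of $N_C$ becomes a finite \'etale map $L_C\colon\A^C\to\A^C$, and we obtain a surjection $\pi_1(\A^C,0)\to N_C(\F_q)$. The $i$-th component of $L_C(y)$ is $y_i^q-y_i$, with one exception. If $C$ is of the third kind and $y_1,y_2,y_3$ are the coordinates at $(s,t),(t,t'),(s,t')$, then the last component is $y_3^q-y_3$ plus a linear combination of monomials $y_1^\alpha y_2^\beta$ with $\alpha,\beta\in\{1,q\}$.

\begin{prop}\label{cells}
For every cell $C$ the map $\pi_1(\A^C,0)\to\Pi$ factors through a homomorphism $\iota_C\colon N_C(\F_q)\to\Pi$.
\end{prop}
\begin{proof}
Let $Q$ be an admissible cover. We have to show that $L_C^*(Q|_{\A^C})$ is trivial. Write $w=w^C$ and let $\Omega=\A^n\times\A^1$, with coordinates $(y,u)$. Define $\theta\colon\Omega\setminus\{u=0\}\to\A^n$, $(y,u)\mapsto a$, by
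\[
(a_i)_{i\in C}=L_C\bigl((y_iu^{w_i})_{i\in C}\bigr),\qquad a_j=y_ju^{qw_j}\quad\text{for }j\notin C.
\]

We first prove that $\theta^*Q$ extends to $\Omega$. Let $\sO_K$ be the strict Henselization of $\Omega$ at the generic point of $\{u=0\}$. By the description of $L_C$ and the choice of $w$, the function $a_iu^{-qw_i}$ is a unit of $\sO_K$. Its residue is $y_i^q$ if $i\in C$ and $y_i$ if $i\notin C$. These residues are algebraically independent over $k$. Hence $v(a)=qw$, and the closed point of $\Spec\sO_K$ maps to the generic point of the divisor of $\sT$ attached to $w$.

By construction the Lang torsor of $\phi^0_C(a)$ has a $K$-point. So $a^*P_0$ is trivial by Lemma \ref{perturbation}, and $\Spec\sO_K\to\sT$ lifts to $Z$. The lift sends the closed point to a point of codimension one, which lies in $Z^\reg$. Since $Q$ is admissible, $a$ lifts to a $K$-point of $Q$. Thus $\theta^*Q$ is unramified along $\{u=0\}$ and extends to $\Omega$ by purity.

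Let $Q'$ be the restriction of this extension to $\Omega_C=\A^C\times\A^1$. Consider the map
\[
\mu\colon\A^1\times\Omega_C\longrightarrow\Omega_C,\qquad\mu(z,y,u)=\bigl((z^{-w_i}y_i)_{i\in C},\,zu\bigr),
\]
which is well defined because $w_i<0$ for $i\in C$. Where $zu\neq0$ we have $\theta\circ\mu=\theta\circ\mathrm{pr}_2$. Hence $\mu^*Q'\simeq\mathrm{pr}_2^*Q'$ on a dense open subset, and so everywhere. For $z=0$ the map $\mu$ is constant, which shows that $Q'$ is trivial. Finally the restriction of $Q'$ to $\{u=1\}$ is $L_C^*(Q|_{\A^C})$.
\end{proof}

Let $\widehat R$ be the inverse limit of the finite quotient rings of $R$.

\begin{prop}\label{steinberg}
There are continuous maps $x_{st}\colon\widehat R\to\Pi$, for $s\neq t$ in $S$, which satisfy the Steinberg relations and such that $\rho_A(x_{st}(r))=1+rE_{st}$ in $\GL_S(A)$ for all $A$.
\end{prop}
\begin{proof}
For a letter $i$ regard $\iota_{\{i\}}$ as a homomorphism $\F_q\to\Pi$. By Remark \ref{functoriality} it is the restriction of $\iota_C$ whenever $i\in C$, and $\rho_A(\iota_{\{i\}}(c))=1+c\lambda_iE_{s_it_i}$.

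Given $\alpha,\beta\in\widetilde S$ at distance at most $1$ whose images in $S$ form the letter $i$, put $y_{\alpha\beta}=\iota_{\{i\}}$. The relations in the groups $N_C(\F_q)$ say that these maps form a system of range $1$ in the sense of Definition \ref{system}. By Proposition \ref{tree} it extends to a system of infinite range. Set
\[
x_{st}\Bigl(\sum_\lambda c_\lambda\lambda\Bigr)=\prod_\lambda y_{\tilde s,\lambda\tilde t}(c_\lambda).
\]
The factors commute by (S2). The first two Steinberg relations over $R$ follow from (S1) and (S2). The third follows from (S3), because a commutator is bimultiplicative when its values commute with its arguments. Induction on the distance, using (S3), gives $\rho_A(y_{\lambda\tilde s,\lambda'\tilde t}(c))=1+c\lambda^{-1}\lambda'E_{st}$. This proves the formula for $\rho_A$ on $R$.

Let $\Pi'\subseteq\Pi$ be an open normal subgroup. Then $J_{st}=x_{st}^{-1}(\Pi')$ is an additive subgroup of finite index of $R$. For distinct $s,t,t'$ the third relation gives $J_{st}R\subseteq J_{st'}$ and $RJ_{st}\subseteq J_{t't}$. So all the $J_{st}$ are equal to one two-sided ideal. Hence the maps $x_{st}$ extend continuously to $\widehat R$, and all the identities persist.
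\end{proof}

For $d\geq2$ let $\varepsilon_d\colon R\to\Mat_d(\F_q)$ send the two generators of $\Lambda$ to the matrix of a $d$-cycle and to $1+E_{12}$. This map is surjective. We write $\rho_d\colon\Pi\to\GL_{65d}(\F_q)$ for the corresponding homomorphism $\rho_A$. Since $\phi$ takes values in the connected group $\SL_{65d}$, the image of $\rho_d$ lies in $\SL_{65d}(\F_q)$.

\begin{prop}\label{section}
The homomorphism $(\rho_d)_d\colon\Pi\to\prod_{d\geq2}\SL_{65d}(\F_q)$ has a continuous section which is a homomorphism.
\end{prop}
\begin{proof}
By Wedderburn's principal theorem each finite quotient $A$ of $R$ contains a subalgebra complementary to its radical. There are finitely many such subalgebras, and the image of one of them in a quotient of $A$ is again complementary to the radical. So we can choose them compatibly. Their limit is a closed subring of $\widehat R$ which maps isomorphically onto the product of the simple finite quotients of $R$. In particular there are additive and multiplicative maps $\tau_d\colon\Mat_d(\F_q)\to\widehat R$ with the following properties:
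\begin{itemize}
\item $\varepsilon_d\tau_d$ is the identity;
\item for $d\neq d'$ we have $\varepsilon_{d'}\tau_d=0$, and the images of $\tau_d$ and $\tau_{d'}$ annihilate each other;
\item each open ideal of $\widehat R$ contains the image of $\tau_d$ for almost all $d$.
\end{itemize}

By Theorem \ref{K2} the maps $x_{st}\circ\tau_d$ define a homomorphism $\kappa_d\colon\SL_{65d}(\F_q)\to\Pi$. The composition $\rho_{d'}\kappa_d$ is the identity if $d=d'$ and is trivial otherwise.

For $d\neq d'$ the images of $\kappa_d$ and $\kappa_{d'}$ commute. On generators this is immediate from the Steinberg relations, except for a pair $x_{st}(\tau_dr)$, $x_{ts}(\tau_{d'}r')$. In that case choose a third index $t'$ and write the second element as $[x_{tt'}(\tau_{d'}r'),x_{t's}(\tau_{d'}1)]$. Both entries of this commutator commute with $x_{st}(\tau_dr)$.

Finally each open normal subgroup of $\Pi$ contains the image of $\kappa_d$ for almost all $d$. So the product of the $\kappa_d$ converges and gives the required section.
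\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI} using Theorem \ref{thmII}]
Apply Theorem \ref{thmII} to $Z$, $B$ and $U$. By Remark \ref{Pi0} we obtain a smooth projective surface $X$ and surjections
\[
\pi_1(X^\circ)\longrightarrow\Pi_0\longrightarrow\pi_1(X).
\]
By Proposition \ref{extension}, applied to $V=X$, the pullback of each $\rho_d$ to $\pi_1(X^\circ)$ factors through $\pi_1(X)$. Hence $\rho_d|_{\Pi_0}$ factors through $\pi_1(X)$.

The subgroup $\Pi_0$ is open. So for some $d_0$ the section of Proposition \ref{section} maps $\Gamma=\prod_{d\geq d_0}\SL_{65d}(\F_q)$ into $\Pi_0$. The composition
\[
\Gamma\longrightarrow\Pi_0\longrightarrow\pi_1(X)\xrightarrow{\ (\rho_d)_{d\geq d_0}\ }\Gamma
\]
is the identity, which proves the first claim. Any finite group embeds in $\SL_{65d}(\F_q)$ for all large $d$. Therefore any countable product of finite groups is a closed subgroup of $\Gamma$, and the second claim follows.
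\end{proof}

\begin{proof}[Proof of Corollary \ref{corI}]
A topologically finitely generated profinite group is countably based, and so are its closed subgroups. Together with \cite[X, 2.9]{SGA1} and Theorem \ref{thmI} this gives the first claim. For the second, any subgroup of a profinite group is residually finite, and a countable residually finite group embeds in a countable product of finite groups.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corII}]
Let $X$ be as in Theorem \ref{thmI} and let $Y'\subseteq Y\times X$ be the intersection of two general very ample divisors. It is smooth, it has the dimension of $Y$, and it meets every fibre $\{y\}\times X$. By the Lefschetz theorem \cite[XII, 3.5]{SGA2} and the K\"unneth formula \cite[X, 1.7]{SGA1} we have $\pi_1(Y')\simeq\pi_1(Y)\times\pi_1(X)$.
\end{proof}

\section{Surface sections of normal varieties}\label{sections}

In this section $Z$, $B$ and $U$ are as in Theorem \ref{thmII} and $r=\dim Z$. The surface $X$ will be a resolution of a general linear section of $Z$. Since $Z$ is normal we may enlarge $B$ and assume that $Z\setminus B$ is Cohen--Macaulay.

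Fix a projective embedding of $Z$. Call a linear section of codimension $r-2$ \emph{good} if it is an integral surface which misses $B$, meets $U$, meets $Z^\sing$ in a finite set and is smooth outside this set. By Bertini's theorem there is a dense open subset of the Grassmannian all of whose geometric points give good sections. Choose a section $\{\ell_3=\dots=\ell_r=0\}$ in this open subset. Choose linear forms $\ell_0,\ell_1,\ell_2$ without common zeros on the section and such that $\ell_2$ does not vanish at its points in $Z^\sing$. We obtain a finite map
\[
\nu=(\ell_0:\dots:\ell_r)\colon Z\longrightarrow\PP^r,
\]
which is flat over the complement of $\nu(B)$.

For $t=(t_3,\dots,t_r)\in\A^{r-2}$ let $H_t\subseteq\PP^r$ be the plane $\{\ell_i=t_i\ell_2\text{ for }i\geq3\}$. The line $H_t\cap\{\ell_2=0\}$ is independent of $t$ and misses $\nu(Z^\sing)$. Let $T\subseteq\A^{r-2}$ be a dense open subset over which the sections $\nu^{-1}(H_t)$ are good, and let $\sY\to T$ be the family of these sections.

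Over the perfect closure of $k(T)$ the generic fibre of $\sY$ has a smooth projective resolution, which is an isomorphism over the smooth locus \cite{Li}. We spread it out and shrink $T$. This gives a finite flat purely inseparable map $T'\to T$ from a smooth variety, a smooth projective family of surfaces $\sX\to T'$, and a map $\sX\to\sY\times_TT'$ which is an isomorphism over $Z^\reg$. Let $\sX^\circ\subseteq\sX$ be the preimage of $Z^\reg$.

We fix $t_0\in T'(k)$ and define $X=\sX_{t_0}$, with its natural map $f\colon X\to Z\setminus B$.

\begin{prop}\label{algebraization}
Let $X'\to X$ be a finite \'etale cover. Then $X'|_{X^\circ}$ is the pullback of a finite \'etale cover of $Z^\reg$.
\end{prop}
\begin{proof}
Since $\sX\to T'$ is proper, $X'$ extends to a finite \'etale cover $\sX'\to\sX\times_{T'}T''$ for some connected \'etale neighbourhood $(T'',t_0)$ of $t_0$. Let $\sH\to T''$ be the family of the planes $H_t$ and let $\sG$ be the direct image of $\sO_{\sX'}$ on $\sH$. On the generic fibre of $\sH$, which is a regular surface, $\sG$ is a finite normal torsion free algebra. It is therefore locally free there. So we can choose $t\in T''(k)$ such that $\sG$ is locally free along the plane $H=H_t$. We are going to algebraize the cover along this plane, which depends on $X'$, and then return to $t_0$.

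\emph{Step 1: a formal vector bundle.} Let $H_m$ be the $m$-th infinitesimal neighbourhood of $H$ in $\PP^r$, let $\Sigma$ be the finite set $H\cap\nu(Z^\sing)$ and let $j\colon H_m\setminus\Sigma\to H_m$ be the inclusion. The fibre $\sX'_t$ restricts to a finite \'etale cover of $\nu^{-1}(H\setminus\Sigma)$, which lifts uniquely to $\nu^{-1}(H_m\setminus\Sigma)$. Let $\sF_m^\circ$ be the direct image of the structure sheaf of this lift. It is a vector bundle on $H_m\setminus\Sigma$ and a $\nu_*\sO_Z$-algebra. We claim that $\sF_m=j_*\sF_m^\circ$ is locally free and that $\sF_{m+1}|_{H_m}=\sF_m$.

We may check this on the chart $\{\ell_2\neq0\}=\A^2\times\A^{r-2}$, which contains $\Sigma$. Let $O''$ be the completed local ring of $T''$ at $t$ and $(O,\mathfrak m)$ be that of $T$ at the image of $t$. Then $O''$ is a free $O$-module of some finite rank $e$, and we fix a basis. In our chart $H_m$ is the affine plane over $O/\mathfrak m^{m+1}$. Let $\sG_m$ be the direct image on this plane of the restriction of $\sG$ to the affine plane over $O''/\mathfrak m^{m+1}O''$. The $\sG_m$ form a compatible system of vector bundles.

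Away from $\nu(Z^\sing)$ the map $\sX\times_{T'}T''\to\sH$ is a base change of $\nu$. So the uniqueness of lifts of \'etale covers gives compatible isomorphisms $j^*\sG_m\simeq(\sF_m^\circ)^{\oplus e}$. Since $H_m$ has depth $2$ at the points of $\Sigma$, we get $\sG_m\simeq\sF_m^{\oplus e}$. This proves the claim.

\emph{Step 2: algebraization.} By Theorem \ref{grothendieck}(2), the system $(\sF_m)$ with its algebra structure is the completion of a $\nu_*\sO_Z$-algebra $\sF$ which is a vector bundle on an open neighbourhood $W$ of $H$. The finite map $\Spec\sF\to\nu^{-1}(W)$ is \'etale at the points over $H\setminus\Sigma$, because this holds on all infinitesimal neighbourhoods. Every hypersurface of $\PP^r$ meets $H\setminus\Sigma$. Hence the map is defined and \'etale outside a closed subset of $Z$ of codimension at least $2$. By purity it gives a finite \'etale cover $Z'\to Z^\reg$.

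\emph{Step 3: comparison.} The scheme $\sH_{O''}$ is proper over $O''$ and its closed fibre is $H$, so it maps to $W$. On each thickening of the closed fibre the algebras induced by $\sF$ and $\sG$ are canonically isomorphic away from $\Sigma$. As they are locally free, they are isomorphic everywhere. By Grothendieck's existence theorem they are isomorphic on $\sH_{O''}$.

It follows that $\sX'$ and the pullback of $Z'$ are isomorphic over a dense open subset of the geometric generic fibre of $\sX^\circ\times_{T'}T''\to T''$, and so over the whole of this fibre. The isomorphism is defined over a finite extension of $k(T'')$. Choose a discrete valuation ring $D$ of this extension which dominates the local ring of $T''$ at $t_0$. The scheme $\sX^\circ_D$ is regular, so the isomorphism extends to it. Restricting to the closed fibre we see that $X'|_{X^\circ}$ and $f^*Z'$ become isomorphic over an extension of $k$. Since $k$ is algebraically closed they are isomorphic.
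\end{proof}

\begin{proof}[Proof of Theorem \ref{thmII}]
The image of $f$ is a good section, so it misses $B$ and meets $U$. Let $Z'\to Z^\reg$ be a connected finite \'etale cover and let $V$ be the normalization of $Z$ in $Z'$. Then $f^*Z'$ is obtained from the preimage of $H_{t_0}$ in $V$ by removing finitely many points. It is connected by Theorem \ref{grothendieck}(1). Thus $f_*\colon\pi_1(X^\circ)\to\pi_1(Z^\reg)$ is surjective. By Proposition \ref{algebraization} its kernel lies in the kernel of the surjection $\pi_1(X^\circ)\to\pi_1(X)$.
\end{proof}

\appendix
\section{Steinberg Relations along a Tree}

We keep the notation $\widetilde S\to S$ of Section \ref{torsors} and write $\bar\alpha$ for the image of $\alpha\in\widetilde S$. We show that the Steinberg relations between neighbouring elements imply all the others. Inductions of this kind are familiar from the finite presentation of Steinberg groups, see \cite{RS} and \cite{KM}.

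\begin{defn}\label{system}
Let $G$ be a group and $1\leq\ell\leq\infty$. A \emph{system of range $\ell$} in $G$ is a family of maps $y_{\alpha\beta}\colon\F_q\to G$, indexed by the pairs $\alpha,\beta\in\widetilde S$ at distance at most $\ell$ with $\bar\alpha\neq\bar\beta$. We require that $y_{\lambda\alpha,\lambda\beta}=y_{\alpha\beta}$ for $\lambda\in\Lambda$ and that the following relations hold whenever all their terms are defined:
\begin{itemize}
\item[(S1)] $y_{\alpha\beta}(c)y_{\alpha\beta}(c')=y_{\alpha\beta}(c+c')$;
\item[(S2)] $[y_{\alpha\beta}(c),y_{\alpha'\beta'}(c')]=1$ if $\bar\beta\neq\bar\alpha'$ and $\bar\beta'\neq\bar\alpha$;
\item[(S3)] $[y_{\alpha\beta}(c),y_{\beta\gamma}(c')]=y_{\alpha\gamma}(cc')$.
\end{itemize}
\end{defn}

\begin{prop}\label{tree}
Every system of range $1$ extends to a system of infinite range.
\end{prop}
\begin{proof}
It suffices to extend a system of range $\ell\geq1$ to range $\ell+1$.

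We start with an identity. Let $x,y,z\in G$ and put $s=[x,y]$, $t=[y,z]$. Assume that $x$ commutes with $z$, and that $t$ commutes with $s$ and $z$. Then $xtx^{-1}=[sy,z]=t[s,z]$, so $[x,t]=[s,z]$. Consequently, if $\alpha,\eta,\zeta,\beta$ have distinct images in $S$, then
\begin{equation}\tag{$*$}
[y_{\alpha\zeta}(cc'),y_{\zeta\beta}(c'')]=[y_{\alpha\eta}(c),y_{\eta\beta}(c'c'')],
\end{equation}
provided that (S3) holds for the triples $(\alpha,\eta,\zeta)$ and $(\eta,\zeta,\beta)$ and that (S2) holds for the maps involved. To see this take $x=y_{\alpha\eta}(c)$, $y=y_{\eta\zeta}(c')$ and $z=y_{\zeta\beta}(c'')$.

Call a pair $\alpha,\beta$ with $\bar\alpha\neq\bar\beta$ \emph{long} if its distance is $\ell+1$. Say that $\eta$ is \emph{between} $\alpha$ and $\beta$ if its vertex is an interior vertex of the geodesic joining them and $\bar\eta\neq\bar\alpha,\bar\beta$. There are five elements over each vertex, so we can always choose such an $\eta$ whose image avoids two further given elements of $S$.

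Let $\alpha,\beta$ be a long pair and let $\eta,\zeta$ be between them, with $\bar\eta\neq\bar\zeta$. Then $(*)$ holds, because it involves only the system of range $\ell$. Taking $c''=1$ we see that $[y_{\alpha\eta}(c),y_{\eta\beta}(c')]$ depends only on the product $cc'$ and is independent of $\eta$. We define $y_{\alpha\beta}(cc')$ to be this element. The definition is invariant under $\Lambda$.

\emph{Relation} (S2). We may assume that $\alpha,\beta$ is long. Choose $\eta$ between $\alpha$ and $\beta$ with $\bar\eta\neq\bar\alpha',\bar\beta'$. If $\alpha',\beta'$ is not long, then $y_{\alpha'\beta'}$ commutes with $y_{\alpha\eta}$ and $y_{\eta\beta}$, and hence with $y_{\alpha\beta}$. Once this case is known, the same argument applies when both pairs are long.

\emph{Relation} (S1). By (S2) the values of $y_{\alpha\beta}$ commute with those of $y_{\alpha\eta}$ and with one another. So $c\mapsto[y_{\alpha\eta}(c),y_{\eta\beta}(1)]$ is a homomorphism.

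\emph{Relation} (S3). We argue by induction on the number of long pairs in the triple $(\alpha,\beta,\gamma)$. If there is none, the relation is known. Otherwise choose a long pair and an element $\eta$ between its members with $\bar\eta\neq\bar\alpha,\bar\beta,\bar\gamma$. In a tree, the distance from a given vertex to an interior vertex of a geodesic is smaller than the larger of its distances to the two ends. Hence $\eta$ is at distance at most $\ell$ from each of $\alpha$, $\beta$ and $\gamma$.

If the chosen pair is $\beta,\gamma$, consider the sequence $(\alpha,\beta,\eta,\gamma)$. In the other two cases consider $(\alpha,\eta,\beta,\gamma)$. Relation (S3) holds for each of the three subsequences of length three that contain $\eta$. For the one containing the chosen pair this is the definition, and the other two have fewer long pairs than $(\alpha,\beta,\gamma)$. Applying $(*)$ to the sequence, with middle coefficient $1$, we obtain
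\[
[y_{\alpha\beta}(c),y_{\beta\gamma}(c')]=[y_{\alpha\eta}(c),y_{\eta\gamma}(c')]=y_{\alpha\gamma}(cc').\qedhere
\]
\end{proof}

\end{document}
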